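# Self-Calibration of Normal Mixture Hierarchical Bayes Inference for the Nested Error Regression Model

Claude

*Autonomous unpublished manuscript*

**Summary**

Credible intervals computed from a misspecified likelihood usually have the wrong frequentist coverage. In this article we show that finite normal mixture models for regression errors are an exception. Take any number of components with free means, and let the errors have any continuous distribution with finite variance. The ordinary posterior distribution of the slopes is then asymptotically normal. Its variance is at least the sampling variance of its center, and at most the variance of least squares. Coverage is exact when the prior bounds on the mixture are not binding. The best-fitting mixture need not be unique, and its information matrix may be singular. We prove a corresponding result for small area means, in which the area sample sizes may grow arbitrarily slowly and shrinkage may persist in the limit. Conversely, a regular error model can avoid undercoverage only if it is closed under adding and removing a small normal error. This excludes the Student $t$ model.

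## 1 Introduction

Unit-level small area estimation rests largely on the nested error regression (NER) model of Battese et al. (1988), for which Datta and Ghosh (1991) gave a hierarchical Bayes (HB) analysis under normality. Predictors derived under normality lose much of their efficiency when the unit-level errors contain outliers. Sinha and Rao (2009) and Chambers et al. (2014) responded by modifying the estimating equations. The Bayesian response, which goes back to Box and Tiao (1968), is to modify the error distribution.

Chakraborty et al. (2017) used a two-component scale mixture of normal distributions for the unit-level errors; see also Goyal et al. (2021). In their simulations the credible intervals had accurate frequentist coverage and were shorter than the Datta–Ghosh intervals. This was so even for $t_4$ errors, which do not belong to their model. They argued that the method is valid in both the Bayesian and the frequentist sense, and that nothing is lost by using it routinely. They left open what happens when the outliers are not centered at zero.

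General theory gives little reason to expect such behavior. Under misspecification the posterior variance is an inverse Hessian, while the sampling variance has the sandwich form (White, 1982; Kleijn and van der Vaart, 2012; Jewson, 2026). One remedy is to correct the posterior (Müller, 2013). Another is to enlarge the model until it is true, as Chae et al. (2019) did for smooth symmetric errors by means of Dirichlet process mixtures. For finite normal mixtures, Fiorentini and Sentana (2023) and Amengual et al. (2023) showed that mean and variance parameters are estimated consistently under misspecification. For non-normal NER models with growing areas, Lyu and Welsh (2022) justified intervals based on linear predictors, which gain nothing from the non-normality.

We show that a normal mixture needs neither remedy. At every best-fitting mixture,
$$
\text{sampling variance}\ \le\ \text{posterior variance}\ \le\ \text{normal-theory variance}.
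$$
The first inequality is an equality unless a bound in the prior is binding. With free means, no binding bound and at least two components, the second is strict for every non-normal distribution. This is a Bayesian counterpart of the theorem of Chernoff and Savage (1958). Theorem 1 gives the inequalities, and Theorems 2 and 3 establish them for the actual posterior distributions of slopes and of small area means. Theorem 4 is a converse.

The inequalities come from the heat equation. Chesher (1984) recognized the information matrix test as a score test for an added random effect. The related redundancy between the likelihood equations of a normal mixture and that test is familiar in specification testing (Amengual et al., 2024). To our knowledge, the consequences for coverage and efficiency have not been drawn. Feng et al. (2024) obtain efficiency guarantees for misspecified error models by replacing likelihood with score matching, whereas we keep the likelihood.

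The main difficulty is that the usual regularity conditions fail for mixtures. Data without outliers make the model singular, and misspecification can produce several best fits. We show that the posterior nevertheless selects a single best fit, possibly at random. The argument is in the spirit of the functional variance identity of Watanabe (2010). All proofs are in the Supporting Information.

## 2 Unit-Level HB Models with Normal Mixture Errors

Suppose the data are generated by
$$
y_{ij}=\alpha_0+x_{ij}^\top\beta_0+v_{0i}+e_{ij},\qquad j=1,\dots,n_i,\quad i=1,\dots,m, \tag{2.1}
$$
and let $N=\sum_i n_i$. The covariates $x_{ij}\in\mathbb R^p$ are nonrandom, uniformly bounded, and centered so that $\sum_{i,j}x_{ij}=0$. The errors are independent with a common distribution $F$. Throughout Sections 2–5, **$F$ has no atoms, mean zero and finite variance $\sigma^2$**. We write $Ph=\int h\,dF$.

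Let $\phi_s$ be the $N(0,s)$ density. Fix $K\ge1$, $1\le L<\infty$ and $0\le M\le\infty$. Let $\mathcal F$ be the class of mixtures
$$
f(x)=\sum_{k=1}^K w_k\phi_{s_k}(x-\mu_k),\qquad \max_k s_k\le L\min_k s_k,\qquad \max_{k,l}(\mu_k-\mu_l)^2\le M\min_k s_k. \tag{2.2}
$$
The bound $L$ is the device of Hathaway (1985) for keeping the likelihood finite, and it may be as large as one likes. The choice $M=\infty$ leaves the means free, and $M=0$ gives scale mixtures. The analyst uses the following working model.

**Normal Mixture HB Model:**

- (I) Given all parameters, the variables $y_{ij}-\alpha-x_{ij}^\top\beta-v_i$ are independent with a density $f\in\mathcal F$ of mean zero.
- (II) Given $f,\alpha,\beta,\tau^2$, the effects $v_i$ are independent $N(0,\tau^2)$.
- (III) A priori $f,\alpha,\beta,\tau^2$ are independent. The prior on the parameters of $f$ is proper and has full support. The other three have continuous positive probability densities on $\mathbb R$, $\mathbb R^p$ and $[0,\infty)$, respectively.

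The case $K=1$ is the Datta–Ghosh model, and $K=2$, $M=0$ is the model of Chakraborty et al. (2017). Our versions differ from theirs in having proper priors and the bound $L$.

## 3 The Best-Fitting Normal Mixture

Put $\lambda(f)=P\log f$ and $\lambda^*=\sup_{\mathcal F}\lambda$. Let $\mathcal M$ be the set of densities in $\mathcal F$ that attain $\lambda^*$; we call them *best fits*. Define
$$
\psi_f=-f'/f,\qquad A_f=P\psi_f^2,\qquad B_f=P\psi_f'.
$$
For a regression effect estimated with error density $f$, the posterior variance is proportional to $1/B_f$ and the sampling variance to $A_f/B_f^2$. Normal theory gives $\sigma^2$ for both.

We call the bounds *slack* if $\lambda^*$ does not increase when they are removed. Removing them means setting $L=\infty$, and also $M=\infty$ if $M>0$. We need one condition to identify differences in location.

**Condition (T).** No two distinct best fits are translates of each other.

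**Theorem 1.** *The set $\mathcal M$ is nonempty. Every $g\in\mathcal M$ satisfies $P\psi_g=0$ and*
$$
\sigma^{-2}\le A_g\le B_g,\qquad\text{so that}\qquad \frac{A_g}{B_g^2}\le\frac1{B_g}\le\sigma^2. \tag{3.1}
$$

*(a) If the bounds are slack, then $A_g=B_g$. If $F$ has a bounded density, the bounds are slack for all large $L$ when $M=0$, and for all large $L$ and $M$ otherwise.*

*(b) Condition (T) holds if $M=\infty$; or if $M>0$ and the bounds are slack; or if $M=0$ and $F$ is symmetric and unimodal.*

*(c) Let $K\ge2$. Then $A_g>\sigma^{-2}$ if $L>1$ and $F$ has kurtosis greater than 3, possibly infinite. The same is true if $M>0$, the bounds are slack and $F$ is not normal.*

*(d) If $F$ has finite Fisher information $I(F)$, then $B_g\le I(F)$. If $g_K$ is a best fit with $K$ components, $M>0$ and slack bounds, then $B_{g_K}\to I(F)$ as $K\to\infty$.*

Thus calibration does not require the mixture to be close to $F$. Adding components serves to increase efficiency, which rises from that of least squares to the information bound.

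## 4 Inference on Regression Coefficients

We first consider ordinary regression, in which the area effects are absent from both (2.1) and the working model. Let $X$ be the $N\times p$ matrix of covariates. Posterior probabilities are written $\Pi(\cdot\mid y)$.

**Theorem 2.** *Suppose that $X^\top X/N$ tends to a positive definite matrix and that Condition (T) holds. Let $\hat\beta$ be the coordinatewise posterior median. There is a random $\hat g\in\mathcal M$ such that, with $\hat A=A_{\hat g}$ and $\hat B=B_{\hat g}$,*
$$
\big\|\Pi(\beta\in\cdot\mid y)-N\big(\hat\beta,(\hat B\,X^\top X)^{-1}\big)\big\|_{TV}\to0\quad\text{in probability}, \tag{4.1}
$$
$$
\hat B\hat A^{-1/2}(X^\top X)^{1/2}(\hat\beta-\beta_0)\to N(0,I_p)\quad\text{in distribution}. \tag{4.2}
$$

By (3.1), an equal-tailed credible interval for any linear combination of slopes has asymptotic coverage at least its nominal level. It is asymptotically no longer than the least squares interval, and $\hat\beta$ is at least as efficient as least squares. With $M=\infty$, one fixed prior gives these guarantees for every continuous $F$ with finite variance. With slack bounds the coverage is asymptotically exact.

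## 5 Inference on Small Area Means

We return to the NER model. The target in area $i$ is $\theta_{0i}=\alpha_0+\bar X_i^\top\beta_0+v_{0i}$, where $\bar X_i$ is the known population mean of the covariates. To allow for asymmetric outliers, we benchmark to the overall sample mean $\bar y$ and use the posterior distribution of
$$
\theta_i=\bar y+\bar X_i^\top\beta+v_i-\bar v,\qquad \bar v=N^{-1}\sum_l n_lv_l. \tag{5.1}
$$
This is computed directly from the usual posterior draws. Let $\bar x_i$ and $W_i$ be the sample mean and covariance matrix (with divisor $n_i$) of the covariates in area $i$. In the following assumptions, $c$ and $C$ are positive constants.

- (A1) $n\le n_i\le Cn$ for all $i$, where $n\to\infty$ and $\log n=o(m)$.
- (A2) The smallest eigenvalue of each $W_i$ is at least $c$, and $|\bar X_i|\le C$.
- (A3) $v_{0i}=\sigma_v\zeta_i$, where $c/n\le\sigma_v^2\le C$. The $\zeta_i$ are independent draws from a fixed distribution with mean 0 and variance 1, and are independent of the errors.
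- (A4) Condition (T) holds, and either $M<\infty$ or $F$ is not sub-Gaussian.
- (A5) Either $n\sigma_v^2\to\infty$, or the $\zeta_i$ are normal and the bounds are slack.

There is no upper limit on $m$ relative to $n$. The second alternative in (A5) includes $\sigma_v^2$ of order $1/n$, where shrinkage does not vanish in the limit.

**Theorem 3.** *Assume (A1)–(A5), and let $\hat\theta_i$ be the posterior median of $\theta_i$. There is a random $\hat g\in\mathcal M$ such that, with $\hat A=A_{\hat g}$, $\hat B=B_{\hat g}$ and $V_i=(n_i\hat B+\sigma_v^{-2})^{-1}$,*
$$
\max_i E\sup_z\Big|\Pi\big(\theta_i-\hat\theta_i\le zV_i^{1/2}\mid y\big)-\Phi(z)\Big|\to0. \tag{5.2}
$$
*For any nonrandom sets $\mathcal I$ of areas with $|\mathcal I|\to\infty$,*
$$
\sup_z\Big|\frac1{|\mathcal I|}\sum_{i\in\mathcal I}1\big\{\hat\theta_i-\theta_{0i}\le zV_i^{1/2}\big\}-\Phi\big(z(\hat B/\hat A)^{1/2}\big)\Big|\to0\quad\text{in probability}. \tag{5.3}
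$$
*If the best fit is unique, then also $(\hat\theta_i-\theta_{0i})/V_i^{1/2}\to N(0,\hat A/\hat B)$ in distribution for each single area.*

Hence, in any large prespecified group of areas, the proportion covered by their equal-tailed credible intervals is asymptotically at least the nominal level. It equals that level when the bounds are slack. Moreover
$$
V_i\le(n_i/\sigma^2+\sigma_v^{-2})^{-1}.
$$
The right side is the mean squared error of the best linear predictor with known parameters. It is also the value of $V_i$ for the Datta–Ghosh model $K=1$.

By Theorem 1, the conditions on $F$ hold for every distribution with a bounded density and finite variance, once $L$ and $M$ are large and finite. If $K\ge2$, the intervals are then asymptotically exact, and strictly shorter than the normal-theory intervals unless $F$ is normal.

The proof also shows the role of benchmarking. The unbenchmarked quantity $\alpha+\bar X_i^\top\beta+v_i$ carries the same asymptotic bias in every area, namely the mean of $\hat g$. For a scale mixture fitted to skewed errors this bias need not vanish, and (5.1) removes it. If $M=0$ and $F$ is symmetric and unimodal, Theorem 3 holds without benchmarking. This covers the three error distributions simulated by Chakraborty et al. (2017).

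## 6 Other Error Models

The $t$ distribution is the usual alternative to a normal mixture; see Bell and Huang (2006). We now show that it cannot have the same guarantee.

Let $\{f_\eta\}$ be a family of positive densities indexed by an open subset of $\mathbb R^q$. We call it *regular* if:

- $f_\eta(x)$ is twice continuously differentiable in $(\eta,x)$, and $f_\eta''$ and $(f_\eta')^2/f_\eta$ are integrable;
- for each $\eta$, the functions $f_\eta,\partial f_\eta/\partial\eta_1,\dots,\partial f_\eta/\partial\eta_q$ are linearly independent;
- for each $\eta$ there is $c_\eta>0$ such that $\mathrm{KL}(f_\eta,f_\xi)\ge c_\eta\min(1,|\xi-\eta|^2)$ for all $\xi$, where KL is the Kullback–Leibler divergence.

**Theorem 4.** *Let $\{f_\eta\}$ be regular. Suppose that $A_{f_\eta}\le B_{f_\eta}$ whenever $F$ has a density at most $2f_\eta$ and $f_\eta$ is its unique best fit in the family. Then for every $\eta$ and all small $t>0$ there are $\eta_+$ and $\eta_-$ with*
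$$
f_\eta*\phi_t=f_{\eta_+},\qquad f_\eta=f_{\eta_-}*\phi_t .
$$

In particular, each $f_\eta$ extends to an entire function. The $t$ and logistic densities do not. For these models there are error distributions for which the posterior variance $1/B$ is smaller than the sampling variance $A/B^2$. Estimating the degrees of freedom does not prevent this.

## 7 Conclusion

The agreement between Bayesian and frequentist uncertainty that Chakraborty et al. (2017) observed reflects a general property of normal mixtures. Fitting the component variances enforces the part of the information equality that governs regression effects. Fitting the overall scale prevents any loss of efficiency relative to normal theory. Neither property requires the mixture to be correct.

Our results are asymptotic and assume a common error distribution for all units. Theorem 3 requires growing area sample sizes, and we make no claim when they stay bounded. That case, and errors whose distribution depends on the covariates, remain open.

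## Supporting Information

The constants $c,C>0$ may change from line to line. By the *uniform law of large numbers* we mean the law for a family of functions that is equicontinuous on compact sets and has an integrable envelope. It follows from truncation and a finite net. It holds in $L^1$, and also with bounded nonrandom weights.

### S.1 Compactness and consistency

Choose $r>0$ so that every interval of length $2r$ has $F$-probability at most $1/(4K)$. Let $s$ be the smallest variance of $f\in\mathcal F$. Then $\log f\le-\frac12\log(2\pi s)$ everywhere, and this bound improves by $r^2/(2Ls)$ outside the intervals $(\mu_k-r,\mu_k+r]$. If a probability measure $G$ gives these intervals total mass at most $1/2$, then
$$
\int\log f\,dG\le-\tfrac12\log(2\pi s)-\frac{r^2}{4Ls}. \tag{S.1}
$$
Taking $G=F$ shows that $\lambda^*$ is finite. Fix $0<s_-<s_+$ so that the right side is below $\lambda^*-1$ whenever some variance of $f$ lies outside $(s_-,s_+)$.

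Let $\mathcal C$ be the set of functions $\gamma f$, where $0\le\gamma\le1$ and $f\in\mathcal F$ has all its variances in $[s_-,s_+]$. Give it a bounded metric $\rho$ for locally uniform convergence. It is translation invariant. It is also compact: along a subsequence each component either converges or escapes to infinity, and the surviving components satisfy (2.2). Derivatives of each order are uniformly bounded on $\mathcal C$, so they converge along with the functions.

The functionals $\lambda_R(f)=P\max(\log f,-R)$ are continuous on $\mathcal C$ and decrease to $\lambda$ as $R\to\infty$. Hence $\lambda$ is upper semicontinuous, and $\max_{\mathcal D}\lambda_R\downarrow\max_{\mathcal D}\lambda$ for every compact $\mathcal D\subset\mathcal C$. Since $\lambda(\gamma f)=\lambda(f)+\log\gamma$, the set of maximizers is $\mathcal M$, which is therefore nonempty and compact.

Let $U_\delta=\{f\in\mathcal C:\rho(f,\mathcal M)<\delta\}$. Let $U$ be the closure of some $U_{\delta_0}$ on which $f(0)\ge c$. For $f\in U$,
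$$
|\log f(x)|\le C(1+x^2),\qquad|\psi_f(x)|\le C(1+|x|),\qquad-C(1+x^2)\le\psi_f'(x)\le1/s_-. \tag{S.2}
$$
Indeed, $f(0)\ge c$ forces some component to have a bounded mean and a weight bounded below, which gives the first bound. Put $\pi_k=w_k\phi_{s_k}(x-\mu_k)/f(x)$ and $z_k=(x-\mu_k)/s_k$. Then
$$
\psi_f=\sum_k\pi_kz_k,\qquad\psi_f'=\sum_k\pi_k/s_k-\sum_k\pi_k(z_k-\psi_f)^2,\qquad\sum_k\pi_ke^{s_kz_k^2/2}\le C/f(x).
$$
Jensen's inequality, used as in Jiang and Zhang (2009), gives $\sum\pi_kz_k^2\le C(1+x^2)$, and (S.2) follows. By dominated convergence, $\lambda(f)$, $A_f$, $B_f$ and $\psi_f\in L^2(F)$ are continuous on $U$.

Under Condition (T), for every $\epsilon>0$ there is $\delta>0$ such that
$$
f\in U_\delta\ \text{ and }\ f(\cdot-u)\in U_\delta\quad\Longrightarrow\quad|u|\le\epsilon. \tag{S.3}
$$
Otherwise there would be sequences with $f_l\to g\in\mathcal M$, $f_l(\cdot-u_l)\to\tilde g\in\mathcal M$ and $|u_l|>\epsilon$. Both limits are probability densities, so $u_l$ is bounded by Scheffé's lemma. Then $\tilde g$ would be a nontrivial translate of $g$.

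In Lemmas 1 and 3 the units are numbered $j=1,\dots,N$.

**Lemma 1.** *Let $\Pi_N$ be a prior, independent of the errors, for $f\in\mathcal F$ and a vector $d$ in a given subspace of $\mathbb R^N$ of dimension $o(N)$. Suppose that $\log\Pi_N(f\in U_\delta,\ \max_j|d_j|\le\delta)=o_P(N)$ for every $\delta>0$. Form the posterior with likelihood $\prod_jf(e_j-d_j)$. For all $\delta,\epsilon>0$, the posterior probability that $f(\cdot-d_j)\in U_\delta$ for at least $(1-\epsilon)N$ indices tends to one in probability.*

*Proof.* Add the constant vectors to the subspace. The sets $\{(j,x):x\le d_j\}$ form a Vapnik–Chervonenkis (VC) class of dimension $o(N)$. By symmetrization and Sauer's lemma,
$$
\Delta_N=\sup_d\Big|N^{-1}\sum_j\{1(e_j\le d_j)-F(d_j)\}\Big|\to0\quad\text{in probability}.
$$
When $\Delta_N\le1/(8K)$, inequality (S.1) applies to the empirical distribution of the $e_j-d_j$. So the average log likelihood is below $\lambda^*-1$ unless $f\in\mathcal C$.

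For $f\in\mathcal C$, the total variation of $\max(\log f,-R)$ is at most $e^R\int|f'|\le Ce^R$. Integration by parts gives
$$
N^{-1}\sum_j\log f(e_j-d_j)\le N^{-1}\sum_j\lambda_R\{f(\cdot-d_j)\}+Ce^R\Delta_N .
$$
If more than $\epsilon N$ translates lie outside $U_\delta$, the first term on the right is at most $(1-\epsilon)\max_{\mathcal C}\lambda_R+\epsilon\max_{\mathcal C\setminus U_\delta}\lambda_R$. For large $R$ this is at most $\lambda^*-2\eta$, for some $\eta\in(0,1/2)$.

Now take $\delta'$ small. By (S.2) and the uniform law of large numbers, with probability tending to one the average log likelihood exceeds $\lambda^*-\eta$ throughout $\{f\in U_{\delta'},\ \max_j|d_j|\le\delta'\}$. This set has prior mass $e^{-o_P(N)}$. The exceptional set therefore has posterior mass at most $e^{-N\eta+o_P(N)}$. ∎

### S.2 Proof of Theorem 1

Let $g\in\mathcal M$. The class $\mathcal F$ contains $g(\cdot-t)$ and $e^{-t}g(e^{-t}\cdot)$ for all $t$. It also contains $g*\phi_t$ for $t\ge0$, since adding $t$ to every variance preserves (2.2). We differentiate $\lambda$ along these three paths at $t=0$; the derivatives of the log densities are locally bounded by $C(1+x^2)$. The heat equation gives $\partial_t\log(g*\phi_t)=g''/(2g)=(\psi_g^2-\psi_g')/2$ at $t=0$. We obtain
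$$
P\psi_g=0,\qquad\int x\psi_g(x)\,dF(x)=1,\qquad A_g-B_g\le0 .
$$
The Cauchy–Schwarz inequality gives $1\le\sigma^2A_g$, which proves (3.1).

(a) With slack bounds, $g$ is also a maximizer in the unrestricted class. There the variances can be decreased as well as increased, so $A_g=B_g$.

Now let $F$ have a bounded density $f_0$. It suffices to show that the unrestricted supremum is attained, because any maximizer satisfies (2.2) once the bounds are large. Take a maximizing sequence. Along a subsequence write it as $q_l+r_l$, where $r_l$ collects the components whose variances tend to zero. The $q_l$ are uniformly bounded and converge pointwise to $\gamma f$, with $\gamma\le1$ and $f$ in the unrestricted class. For $\delta>0$, the inequality $\log(1+u)\le\sqrt u$ gives
$$
\lambda(q_l+r_l)\le P\log(q_l+\delta)+\delta^{-1/2}\|f_0\|_\infty\int r_l^{1/2}.
$$
The last term tends to zero, since $\int\phi_s^{1/2}=Cs^{1/4}$. Letting $l\to\infty$ and then $\delta\downarrow0$ bounds the supremum by $\lambda(f)+\log\gamma$. So $f$ attains it.

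(b) The tilted density proportional to $g(x)e^{tx}$ is a normal mixture with the same variances as $g$. In the first two cases $g$ is a maximizer along this path. Differentiating shows that $g$ has the same mean as $F$. All best fits then have mean zero, and (T) follows.

In the third case, let $f$ be a scale mixture centered at zero. Then
$$
\lambda(f)-\lambda\{f(\cdot-u)\}=\int_0^\infty\{\Pr(|e-u|>x)-\Pr(|e|>x)\}\,\psi_f(x)\,dx .
$$
Here $\psi_f>0$, and the term in braces is nonnegative by symmetry and unimodality. For $u\ne0$ that term is not almost everywhere zero, because $E(e-u)^2>Ee^2$. Thus $u=0$ is the unique best translation of $f$, and (T) holds.

(c) Suppose $A_g=\sigma^{-2}$. Equality in the Cauchy–Schwarz inequality gives $\psi_g(x)=x/\sigma^2$ on the support of $F$. This support has an accumulation point and $\psi_g$ is analytic, so $g=\phi_{\sigma^2}$.

Whenever $g$ is a maximizer along the path $(1-t)g+tq$, monotone convergence as $t\downarrow0$ gives the gradient inequality of Lindsay (1983),
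$$
P(q/g)\le1. \tag{S.4}
$$
If $L>1$, we may take $q=\phi_s$ for all $s$ near $\sigma^2$. The left side is then finite, hence smooth in $s$, and it has a maximum at $s=\sigma^2$. Its second derivative there is $(Ee^4/\sigma^4-3)/(4\sigma^4)$, so the kurtosis is at most 3.

If $M>0$ and the bounds are slack, we may take any normal density $q$. Then (S.4) says that the measure $dF/g$, convolved with any $\phi_s$, has density at most one. Letting $s\to0$ gives $dF\le g\,dx$, so $F$ is normal.

(d) The density $f_0$ of $F$ is now bounded and absolutely continuous. Integration by parts gives $B_g^2=(\int\psi_gf_0')^2\le A_gI(F)\le B_gI(F)$.

For the limit, choose finite normal mixtures $q_l\to f_0$ almost everywhere. Fatou's lemma gives $\liminf_l\lambda\{(1-\epsilon)q_l+\epsilon\phi_1\}\ge P\log f_0+\log(1-\epsilon)$. Hence $\mathrm{KL}(f_0,g_K)\to0$ and $g_K\to f_0$ in $L^1$.

On a compact interval where $f_0>0$, the functions $\psi_{g_K}$ are bounded in $L^2$, since $A_{g_K}\le I(F)$. So $\log g_K$ is equicontinuous there and converges uniformly to $\log f_0$. It follows that $\psi_{g_K}\to-f_0'/f_0$ weakly in $L^2$. Weak lower semicontinuity on finite unions of such intervals gives $\liminf A_{g_K}\ge I(F)$. ∎

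### S.3 Local expansion and selection of a best fit

Consider $n$ errors and uniformly bounded nonrandom vectors $z_1,\dots,z_n$. Fix $C_0>0$, and define
$$
\Lambda(f,h)=\sum_j\log\frac{f(e_j-z_j^\top h/\sqrt n)}{f(e_j)},\qquad S(f)=\frac1{\sqrt n}\sum_jz_j\{\psi_f(e_j)-P\psi_f\},
$$
$$
Z=\Big|\frac1{\sqrt n}\sum_j(|e_j|-E|e_j|)\Big|+\sup_{f\in U,\,|b|\le C_0}\Big|\frac1{\sqrt n}\sum_jz_j\{\psi_f(e_j-z_j^\top b)-E\psi_f(e_j-z_j^\top b)\}\Big| .
$$

**Lemma 2.** *Let $n\to\infty$ and $\delta_n\to0$. The following hold uniformly over the choice of the $z_j$.*

*(i) The variables $Z^2$ are uniformly integrable.*

*(ii) $\sup\{|S(f)-S(\tilde f)|:f,\tilde f\in U,\ \rho(f,\tilde f)\le\delta_n\}\to0$ in probability.*

*(iii) Uniformly over $|h|\le\delta_n\sqrt n$ and over $f\in U$ with $(P\psi_f)\sum_jz_j=0$,*
$$
\Lambda(f,h)=h^\top S(f)-\frac{B_f}{2n}\sum_j(z_j^\top h)^2+o_P(1)|h|^2 .
$$

*Proof.* The coordinates of $(x,z)\mapsto z\psi_f(x-z^\top b)$ are defined from finitely many real parameters by arithmetic operations and exponentials. The real exponential field is o-minimal (Wilkie, 1996), and a family of sets definable in an o-minimal structure is VC (Laskowski, 1992). So these functions form a VC-subgraph class, with envelope $C(1+|x|)$ by (S.2).

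For such a class with envelope $H$, the $q$th moment of the supremum of the empirical process is at most $C_qE\{n^{-1}\sum_jH(e_j)^2\}^{q/2}$. This is Theorem 2.14.1 of van der Vaart and Wellner (1996), whose symmetrization proof needs only independence. Apply it with $q=4$ to the functions restricted to $|x|\le R$, and with $q=2$ to the remainder. This writes the supremum as at most a variable bounded in $L^4$ plus one that is arbitrarily small in $L^2$. The first term of $Z$ is treated in the same way, which proves (i).

A VC-subgraph class with a square-integrable envelope has an empirical process that is asymptotically equicontinuous in $L^2$ (ibid., Theorem 2.11.1). Since $f\mapsto\psi_f\in L^2(F)$ is uniformly continuous on $U$, this gives (ii).

Part (iii) follows from Taylor's formula and the uniform law of large numbers for $\psi_f'$. The shifts of the arguments are negligible, because $P\sup_{f\in U,|u|\le\delta}|\psi_f'(\cdot-u)-\psi_f'|\to0$ as $\delta\to0$. ∎

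The next lemma takes the place of an assumption that the best fit is unique.

**Lemma 3.** *Let $\delta_N\to0$. Let $\nu$ be a probability measure, independent of the errors, on pairs $\xi=(g,d)$ with $g\in U_{\delta_N}$ and $N^{-1}\sum_jd_j^2\le\delta_N^2$. Define the probability measure $Q(d\xi)\propto\prod_jg(e_j-d_j)\,\nu(d\xi)$. There is $\hat g\in\mathcal M$, depending only on $Q$, such that $Q\{\rho(g,\hat g)>\epsilon\}\to0$ in probability for every $\epsilon>0$.*

*Proof.* Let $e_1',\dots,e_N'$ be an independent copy of the errors. Let $Q_j$ be the measure obtained when $e_j$ is replaced by $e_j'$, and put
$$
D_j(\xi)=\log g(e_j-d_j)-\log g(e_j'-d_j).
$$
Then $dQ_j/dQ=e^{-D_j}/Q(e^{-D_j})$, so $\mathrm{KL}(Q,Q_j)+\mathrm{KL}(Q_j,Q)=Q(D_j)-Q_j(D_j)$. Interchanging $e_j$ and $e_j'$ interchanges $Q$ and $Q_j$ and changes the sign of $D_j$. Therefore $E\,\mathrm{KL}(Q,Q_j)=E\,Q(D_j)$, and
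$$
\frac1N\sum_jE\,\mathrm{KL}(Q,Q_j)\le E\sup_\xi\Big|\frac1N\sum_jD_j(\xi)\Big|\to0 .
$$
The convergence follows from the uniform law of large numbers on $U$ and the bound $|\log g(x-u)-\log g(x)|\le C|u|(1+|x|+|u|)$.

Draw $j$ uniformly at random, and draw $\xi$ and $\tilde\xi=(\tilde g,\tilde d)$ independently from $Q$. By Pinsker's inequality, $dQ_j/dQ$ tends to one in probability at both $\xi$ and $\tilde\xi$. Hence $D_j(\xi)-D_j(\tilde\xi)\to0$ in probability. Also $d_j\to0$ and $\tilde d_j\to0$ in probability. With $\chi=\log(g/\tilde g)$, we conclude that
$$
N^{-1}\sum_j\min\{1,|\chi(e_j)-\chi(e_j')|\}\to0\quad\text{in probability}.
$$
By the uniform law of large numbers, the same is true of
$$
\Gamma(g,\tilde g)=\iint\min\{1,|\chi(x)-\chi(x')|\}\,dF(x)\,dF(x').
$$

The function $\Gamma$ is continuous on $U\times U$. If it vanishes at $g,\tilde g\in\mathcal M$, then $\chi$ is constant on the support of $F$. By analyticity $\chi$ is constant everywhere, and so $g=\tilde g$. Compactness now gives $\rho(g,\tilde g)\to0$ in probability. Take $\hat g$ to minimize $Q\{\rho(g,\hat g)\}$ over a fixed finite $N^{-1}$-net of $\mathcal M$, breaking ties in a fixed order. ∎

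### S.4 Proof of Theorem 2

Absorb $\alpha-\alpha_0$ into the location of $f$. Then $f$ has a prior with full support on $\mathcal F$, independent of $\beta$. Put $b=\beta-\beta_0$, $d_j=x_j^\top b$ and $\Sigma_N=X^\top X/N$.

Fix small $\epsilon$ and $\delta$. By Lemma 1 and (S.3), with posterior probability tending to one there is a $u$ such that $f(\cdot-u)\in U_\delta$ and $|d_j-u|\le\epsilon$ for all but $\epsilon N$ indices. Since the covariates are centered and bounded,
$$
c(|b|^2+u^2)\le N^{-1}\sum_j(d_j-u)^2\le\epsilon^2+C\epsilon(|b|^2+u^2).
$$
Thus $|b|+|u|\le C\epsilon$. For some $\delta_N\to0$ we may therefore restrict the posterior to $f\in U_{\delta_N}$ and $|b|\le\delta_N$.

Let $Q$ be the posterior of $f$ given $b=0$, restricted to $U_{\delta_N}$, and let $\pi$ be the prior density of $\beta$. In the notation of Lemma 2 with $z_j=x_j$, the posterior density of $h=\sqrt Nb$ is proportional to
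$$
\pi(\beta_0+h/\sqrt N)\int e^{\Lambda(f,h)}\,Q(df),\qquad|h|\le\delta_N\sqrt N .
$$
By Lemma 2(iii) and (3.1), with probability tending to one $\Lambda(f,h)\le Z|h|-c|h|^2$ on this whole range. Apply Lemma 3 with $d=0$, together with Lemma 2(ii) and (iii). Uniformly on compact sets of $h$, the integral differs by $o_P(1)$ from
$$
\exp\{h^\top S(\hat g)-\hat Bh^\top\Sigma_Nh/2\}.
$$
The preceding bound controls the tails. So the posterior of $h$ is within total variation distance $o_P(1)$ of the normal law with mean $(\hat B\Sigma_N)^{-1}S(\hat g)$ and covariance $(\hat B\Sigma_N)^{-1}$. The posterior medians differ from this mean by $o_P(1)$, which proves (4.1).

The measure $Q$, and hence $\hat g$, is a symmetric function of the errors. Given the ordered errors, $S(\hat g)=N^{-1/2}\sum_jx_j\psi_{\hat g}(e_j)$ is therefore a linear permutation statistic with fixed scores. By the uniform law of large numbers, the scores have mean $o_P(1)$ and mean square $\hat A+o_P(1)$, where $\hat A\ge\sigma^{-2}$. By (S.2), the largest score is $o_P(\sqrt N)$. The covariates are bounded, so the Lindeberg condition of the permutation central limit theorem (Hájek, 1961) holds. Hence $(\hat A\Sigma_N)^{-1/2}S(\hat g)\to N(0,I_p)$, which proves (4.2). ∎

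### S.5 Proof of Theorem 3

**Step 1: Reparametrization.** We first show that $U$ can be chosen so that the component means of its members are bounded. This is clear if $M<\infty$. If $M=\infty$ and it failed, some $g\in\mathcal M$ would have at most $K-1$ components. Let $s$ be the largest of their variances. Then (S.4) holds with $q=\phi_s(\cdot-\mu)$ for every $\mu$. Since $g(x)\le C\exp\{-x^2/(2s)+C|x|\}$, we obtain
$$
E\exp(\mu e/s-C|e|)\le C\exp\{\mu^2/(2s)\}\quad\text{for all }\mu .
$$
So $F$ would be sub-Gaussian, contrary to (A4).

Apply Lemma 1 conditionally on the $v_{0i}$, with the subspace spanned by the covariates and the area indicators. Its dimension is at most $m+p=o(N)$. The prior mass in that lemma is at least $\exp\{-C_\delta(m+\sum_iv_{0i}^2)\}=e^{-o_P(N)}$. So we may restrict attention to those $f$ that have a translate in $U_{\delta_N}$, for some $\delta_N\to0$.

For such an $f$, let $g=f(\cdot-u_f)$ be the translate that maximizes $\lambda$. Then $P\psi_g=0$ and $\lambda(g)\to\lambda^*$ uniformly. After enlarging $\delta_N$, we have $g\in U_{\delta_N}$. The number $u_f$ is the mean of $g$ and is bounded. For any fixed $C_1$ and all large $N$,
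$$
\lambda\{g(\cdot-u)\}-\lambda(g)\le-cu^2,\qquad|u|\le C_1. \tag{S.5}
$$
Near $u=0$ this holds because the second derivative is close to $-B_g$, and $B\ge\sigma^{-2}$ on $\mathcal M$. Away from zero it follows from (T) and compactness. Together with (S.3), it also shows that $u_f$ is unique.

Put $a=\alpha-\alpha_0-u_f$, $b=\beta-\beta_0$, and
$$
h_i=\sqrt{n_i}\,(a+\bar x_i^\top b+v_i-v_{0i}),\qquad z_{ij}=\begin{pmatrix}1\\x_{ij}-\bar x_i\end{pmatrix},\qquad\mathbf h_i=\begin{pmatrix}h_i\\\sqrt{n_i}\,b\end{pmatrix}.
$$
The likelihood is $\prod_{i,j}g(e_{ij}-d_{ij})$, with $d_{ij}=z_{ij}^\top\mathbf h_i/\sqrt{n_i}$. Let $\Lambda_i$, $S_i=(S_{i0},S_{i1})$ and $Z_i$ be the quantities of Lemma 2 for area $i$, where $S_{i0}$ is the first coordinate of $S_i$.

**Step 2: Bounds for one area.** We claim that, for all $g$ as above and all $\mathbf h$,
$$
-C(Z_i^2+|\mathbf h|^2)\le\Lambda_i(g,\mathbf h)\le CZ_i^2-c|\mathbf h|^2. \tag{S.6}
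$$
By (A2), $\sum_jd_{ij}^2$ lies between two constant multiples of $|\mathbf h|^2$. The lower bound then follows from $\psi_g'\le1/s_-$ and $|S_i(g)|\le Z_i$. For the upper bound we use
$$
\log g(x-u)-\log g(x)=\int_0^u\psi_g(x-t)\,dt .
$$

Since the component means are bounded, $\psi_g(x)=x\,q(x)+O(1)$ with $1/s_+\le q(x)\le1/s_-$. The integral is therefore at most $C|u|(1+|x|)-cu^2$. Summing over the area gives $\Lambda_i\le C|\mathbf h|(\sqrt{n_i}+Z_i)-c|\mathbf h|^2$. The constants here do not depend on $C_0$. If $C_0$ is chosen large, this proves the claim for $|\mathbf h|\ge C_0\sqrt{n_i}$.

For $|\mathbf h|\le C_0\sqrt{n_i}$, the expectation of $\Lambda_i$ is at most $-c|\mathbf h|^2$ by (S.5). By the integral formula, its centered part is at most $|\mathbf h|Z_i$. This completes the proof of (S.6).

We also record a law of large numbers across areas. Let $\Psi_i$ be functions of $(S,\zeta)$ and of a parameter in a bounded Euclidean set. Suppose they are equicontinuous on bounded sets and bounded by $C(1+|S|^2+\zeta^2)$. If $|\mathcal I|\to\infty$, then uniformly in $g\in U$ and in the parameter,
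$$
|\mathcal I|^{-1}\sum_{i\in\mathcal I}\big[\Psi_i\{S_i(g),\zeta_i\}-E\Psi_i\{S_i(g),\zeta_i\}\big]=o_P(1). \tag{S.7}
$$
Indeed, Lemma 2(i) and (ii) reduce the supremum to a finite net. On the net we apply the weak law for independent, uniformly integrable variables.

**Step 3: The hyperparameters.** Put $\kappa=(n\sigma_v^2)^{-1/2}$, $r_i=(n_i/n)^{1/2}$ and $\kappa_i=\kappa/r_i$, all of which are bounded. Define
$$
\vartheta=(a_*,b_*,t)=(a/\sigma_v,\ \sqrt n\,b,\ \tau/\sigma_v),\qquad\vartheta_0=(0,0,1),\qquad\omega_i=\zeta_i-a_*-\kappa\bar x_i^\top b_* .
$$
Then $v_i/\sigma_v=\omega_i+\kappa_ih_i$. Given $f$, the posterior of $\vartheta$ is proportional to its prior times $\prod_iJ_i$, where
$$
J_i(g,\vartheta)=\int\exp\big\{\Lambda_i\big(g,(h,r_ib_*)\big)\big\}\,\phi_{t^2}(\omega_i+\kappa_ih)\,dh .
$$

Let $D=t^2+\kappa^2$. Inserting (S.6) and evaluating the Gaussian integral gives
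$$
\log J_i\le C(1+Z_i^2)-c|b_*|^2-\tfrac12\log D-c\,\omega_i^2/D .
$$
We have $\omega_i^2\ge(\zeta_i-a_*)^2/2-CD|b_*|^2$. Reducing the last constant and averaging over areas, we find that with probability tending to one
$$
m^{-1}\sum_i\log J_i\le O_P(1)-c|b_*|^2-\tfrac12\log D-c(1+a_*^2)/D .
$$
Let $\Theta_R=\{|a_*|\le R,\ |b_*|\le R,\ 1/R\le D\le R\}$. Outside $\Theta_R$ this bound tends to $-\infty$ uniformly as $R\to\infty$. On $\Theta_R$, both sides of (S.6) give
$$
|\log J_i|\le C_RY_i,\qquad Y_i=1+Z_i^2+\zeta_i^2 .
$$
So for large $R$, with probability close to one, the average of $\log J_i$ outside $\Theta_R$ is at least 1 below its value at $\vartheta_0$.

Define $\tilde J_i$ by replacing $\Lambda_i$ with the quadratic in Lemma 2(iii). That quadratic also satisfies (S.6). On $\Theta_R$, the range $|h|>H$ contributes at most $C_R\exp(CZ_i^2-cH^2/2)$ to either integral. On $|h|\le H$, the ratio of the integrands tends uniformly to one in probability. Hence the $L^1$ distance between the integrands, divided by $\tilde J_i$, is $o_P(1)$ uniformly in $g$ and $\vartheta\in\Theta_R$. Since the $Y_i$ are uniformly integrable,
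$$
\max_iE\sup_{g,\ \vartheta\in\Theta_R}|\log J_i-\log\tilde J_i|\to0 .
$$

Put $T_i=t^2+\kappa_i^2/B_g$ and $T_i^0=1+\kappa_i^2/B_g$. Up to a term free of $\vartheta$,
$$
\log\tilde J_i=r_ib_*^\top S_{i1}-\tfrac12B_gr_i^2\,b_*^\top W_ib_*+\log\phi_{T_i}(\omega_i+\kappa_iS_{i0}/B_g).
$$
The variable $\zeta_i+\kappa_iS_{i0}/B_g$ has mean zero and variance $1+\kappa_i^2A_g/B_g^2$. By (A5) and Theorem 1(a), this variance is $T_i^0+o(1)$. Thus (S.7) gives, uniformly in $g$ and $\vartheta\in\Theta_R$,
$$
\frac1m\sum_i\log\frac{J_i(g,\vartheta_0)}{J_i(g,\vartheta)}=\frac1{2m}\sum_i\Big\{B_gr_i^2\,b_*^\top W_ib_*+\frac{(a_*+\kappa\bar x_i^\top b_*)^2}{T_i}+\frac{T_i^0}{T_i}-1-\log\frac{T_i^0}{T_i}\Big\}+o_P(1).
$$
The main term lies between $c_R|\vartheta-\vartheta_0|^2$ and $C_R|\vartheta-\vartheta_0|^2$.

Because $u_f$ is bounded, any fixed neighborhood of $\vartheta_0$ has prior probability, given $f$, at least a constant times $\sigma_v^3n^{-p/2}$. This is $e^{-o(m)}$ by (A1) and (A3). It follows that the posterior of $\vartheta$ given $f$ concentrates at $\vartheta_0$, uniformly in $f$. We now restrict to $|\vartheta-\vartheta_0|\le\epsilon_N$, where $\epsilon_N\to0$ slowly.

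**Step 4: The area effects.** Given $(f,\vartheta)$, the $h_i$ are independent under the posterior. Their densities are the normalized integrands of the $J_i$. By Step 3, the law of $h_i$ is within total variation distance $o_P(1)$ of
$$
N\Big(M_i(g),\ \frac1{B_g+\kappa_i^2}\Big),\qquad M_i(g)=\frac{S_{i0}(g)-\kappa_i\zeta_i}{B_g+\kappa_i^2}. \tag{S.8}
$$
This holds uniformly in $(f,\vartheta)$, and the convergence in probability is uniform in $i$.

By (S.6), the density of $h_i$ is at most $\exp(CY_i-ch^2)$. Jensen's inequality applied to $\exp(ch^2/2)$ bounds its second moment by $CY_i$. The Cauchy–Schwarz inequality then shows that its mean differs from $M_i(g)$ by at most $Y_i^{1/2}$ times a bounded $o_P(1)$ term. By uniform integrability, this difference tends to zero in $L^1$, with the same uniformity.

Consider $\bar h=N^{-1}\sum_l(nn_l)^{1/2}h_l$, whose weights are of order $1/m$. Its conditional variance is $O_P(1/m)$. Its conditional mean is $o_P(1)$ by (S.7), since $EM_l(g)=0$. Definition (5.1) gives
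$$
\sqrt{n_i}\,(\theta_i-\theta_{0i})=h_i-r_i\bar h+r_i(\bar X_i-\bar x_i)^\top b_*+\sqrt{n_i}\,\bar e, \tag{S.9}
$$
where $\bar e$ is the mean of all the errors. The last three terms tend to zero in posterior probability.

**Step 5: Conclusion.** The second moment bound shows that $N^{-1}\sum d_{ij}^2$ has conditional expectation $O_P(1/n)$. Enlarge $\delta_N$ so that $n\delta_N^2\to\infty$. Then the set in Lemma 3 has posterior probability tending to one. Apply that lemma conditionally on the $v_{0i}$, with $\nu$ the prior restricted to this set. It yields $\hat g\in\mathcal M$, and Lemma 2(ii) allows us to replace $g$ by $\hat g$ in (S.8).

Since $n_iV_i=(\hat B+\kappa_i^2)^{-1}$, relations (S.8) and (S.9) prove (5.2). They also give, uniformly in $i$,
$$
\frac{\hat\theta_i-\theta_{0i}}{V_i^{1/2}}=\frac{S_{i0}(\hat g)-\kappa_i\zeta_i}{(\hat B+\kappa_i^2)^{1/2}}+o_P(1).
$$
For nonrandom $g\in\mathcal M$, the variable $S_{i0}(g)$ is asymptotically $N(0,A_g)$, uniformly in $g$ and $i$, and is independent of $\zeta_i$. Under (A5), either $\kappa_i\to0$, or $\zeta_i$ is normal and $A_g=B_g$. In both cases the ratio on the right, evaluated at $g$, is asymptotically $N(0,A_g/B_g)$. This proves the assertion for a unique best fit.

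In general, apply (S.7) to bounded Lipschitz functions of this ratio. The convergence is uniform in $g$, so it holds at $\hat g$. This proves (5.3).

Finally, without benchmarking we have
$$
\alpha+\bar X_i^\top\beta+v_i-\theta_{0i}=u_f+h_i/\sqrt{n_i}+(\bar X_i-\bar x_i)^\top b .
$$
Here $u_f$ is the mean of $g$. It is exactly zero when $M=0$ and $F$ is symmetric and unimodal, by the proof of Theorem 1(b). This establishes the statements on benchmarking in Section 5. ∎

### S.6 Proof of Theorem 4

Fix $\eta$. Let $h$ be continuous with compact support, and suppose that $\int hf_\eta=0$ and $\int h\,\partial f_\eta/\partial\eta=0$. For small $|\epsilon|$, let $F$ have density $(1+\epsilon h)f_\eta$. Then
$$
P\log(f_\xi/f_\eta)=-\mathrm{KL}(f_\eta,f_\xi)+\epsilon\int hf_\eta\log(f_\xi/f_\eta).
$$
Near $\xi=\eta$ the integral is $O(|\xi-\eta|^2)$, because its value and gradient vanish at $\eta$. Elsewhere its absolute value is at most $\|h\|_\infty\{\mathrm{KL}(f_\eta,f_\xi)+2\}$. By regularity, $f_\eta$ is therefore the unique best fit for all small $|\epsilon|$.

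Since $\psi^2-\psi'=f''/f$ and $\int f_\eta''=0$, we have $A_{f_\eta}-B_{f_\eta}=\epsilon\int hf_\eta''$. The hypothesis applies to both signs of $\epsilon$, so $\int hf_\eta''=0$. As this holds for every such $h$, there are coefficients $V(\eta)\in\mathbb R^q$ and $k(\eta)\in\mathbb R$ with
$$
\tfrac12f_\eta''=V(\eta)^\top\frac{\partial f_\eta}{\partial\eta}+k(\eta)f_\eta .
$$
By linear independence, the coefficients can be computed locally from the values of this identity at $q+1$ fixed points. Hence they are continuous in $\eta$.

By Peano's theorem, the equation $\dot\eta(t)=V\{\eta(t)\}$ has a solution through the given $\eta$ for $|t|<t_0$. Then
$$
u(t,x)=\exp\Big\{\int_0^tk(\eta(s))\,ds\Big\}f_{\eta(t)}(x)
$$
is a positive solution of $u_t=u_{xx}/2$. Widder's (1944) uniqueness theorem for nonnegative solutions of the heat equation gives $u(t,\cdot)=u(t',\cdot)*\phi_{t-t'}$ for $t'<t$. Comparing total masses shows that the exponential factor equals one. Take $\eta_\pm=\eta(\pm t)$. ∎
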